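# Isoperimetric bound on the magnetization of mesoscopic disordered networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the average Hartree-Fock magnetization of an arbitrary planar network of diffusive wires. For any shapes and sizes of its $N_c$ cells, any field and any phase coherence length, this magnetization is at most $\frac38|\lambda_0|eDN_c$, where $\lambda_0$ is the interaction constant and $D$ the diffusion constant. The bound is optimal within a factor $1.83$, as shown by isolated circular rings. The sum of all harmonics exceeds that of $N_c$ circular rings by at most a factor $3/2$, and never exceeds it for chains and ladders. Consequently, every statistically homogeneous planar network with a finite density of cells has a finite magnetization density in the thermodynamic limit. This density is continuous in the field, even without dephasing.

---

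Persistent currents have been measured in large arrays of isolated rings [1], in single rings [2], and in a line of connected rings, where they were comparable to those of the same rings once separated [3]. Arrays give access to the disorder-averaged magnetization, whose main theoretical contribution, $\langle M_{ee}\rangle$, is due to electron-electron interactions [4].

Two kinds of results are available for networks. (i) Particular geometries have been solved. Pascaud and Montambaux [5] treated a ring with arms and the infinite square lattice. They showed that the magnetization per cell of this lattice remains finite, and found numerically that it is continuous in the field and about 25 times smaller than that of one square ring. The harmonics of the related weak-localization correction are known for several other geometries [6]. (ii) For a general finite network, $\langle M_{ee}\rangle$ has been expressed through a spectral determinant [7,8]. Its expansion in loops is accurate when the coherence length $L_\varphi$ is smaller than the cell perimeter [7]. At large $L_\varphi$, however, the number of relevant loops grows exponentially with their length, and their areas may grow quadratically. To our knowledge, it has not been established that the magnetization is extensive in general, or how much can be gained by connecting the wires differently. Existing rigorous bounds concern other quantities, such as the current in one torus [9] or the lowest magnetic eigenvalue of a domain with holes [10].

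In this letter we answer both questions for all planar networks. We prove that

$$
|\langle M_{ee}\rangle|\le \tfrac38\,|\lambda_0|\,eD\,N_c , \tag{1}
$$

where $N_c$ is the number of cells. No length enters this inequality. We first show that the response to the flux through one cell is dominated by that of a family of isolated rings. An isoperimetric inequality then controls the sum over the cells. We apply the results to chains, ladders and regular lattices, and finally to infinite periodic or random networks. We set $\hbar=1$, so that $\phi_0=2\pi/e$.

A network is a finite set of $B$ piecewise smooth wires in the plane, which meet only at their ends. It may be disconnected or have dead ends. Its *cells* are the bounded connected components of its complement, and a *loop* is a simple closed curve made of wires. The field $H$ is perpendicular to the plane. Our starting point is the Hartree-Fock expression [4,5,7]

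$$
\langle M_{ee}\rangle=-\frac{\lambda_0}{\pi}\frac{\partial}{\partial H}\int_0^\infty\frac{P(t,H)}{t^2}\,dt
=\frac{\lambda_0}{\pi}\int_{D/L_\varphi^2}^\infty d\gamma\,\frac{\partial\ln{\cal S}(\gamma)}{\partial H}. \tag{2}
$$

Here $\lambda_0=U\rho_0$ is the screened interaction times the density of states, $P$ is the space-integrated return probability, and ${\cal S}(\gamma)=\det[\gamma-D(\nabla-2ie{\bf A})^2]$. No approximation is made beyond Eq. (2). We take $\lambda_0>0$, since its sign only fixes that of the magnetization, and write $M_0=\lambda_0eD$.

Each wire gives two opposite arcs $b,\bar b$, of length $l_b$ and phase $\theta_b=2e\int_b{\bf A}\cdot d{\bf l}$. For $k>0$, ${\cal S}(Dk^2)$ is a positive, field-independent multiple of [8,11]

$$
Z(k)=\det(1-QR),\qquad R_{bb'}=\delta_{bb'}\,e^{-kl_b+i\theta_b}. \tag{3}
$$

The element $Q_{b'b}$ equals $2/q-\delta_{b'\bar b}$ if $b$ ends at a node of coordination $q$ from which $b'$ starts, and is zero otherwise. The matrix $Q$ is orthogonal, and $Z>0$ for $k>0$.

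The field enters only through the phases $\theta_f=2eHS_f$ of the cells $f$, whose areas are $S_f$. For a point $p$ in the cell $f$, let $J(p,k)=\partial\ln Z/\partial\theta_f$, and put $J=0$ outside the cells. Then

$$
\langle M_{ee}\rangle=\int d^2p\;\mu(p),\qquad
\mu(p)=\frac{4M_0}{\pi}\int_{1/L_\varphi}^\infty k\,dk\;J(p,k). \tag{4}
$$

For an isolated ring of perimeter $L$ and area $S$, one has $Z=|1-e^{-kL+i\theta}|^2$ and $J=2\sum_{m\ge1}e^{-mkL}\sin m\theta$. When $L_\varphi=\infty$, this gives the known result [4]

$$
\langle M_{ee}\rangle=\frac{8M_0}{\pi}\,\frac{S}{L^2}\sum_{m\ge1}\frac{\sin m\theta}{m^2}. \tag{5}
$$

The best shape is the circle, for which $S/L^2=1/4\pi$. Whatever its radius, its maximal magnetization is $M_\circ\simeq0.2057\,M_0$, reached at $\theta=\pi/3$, and its harmonics add up to $M_0/3$.

We now compare a general network with such rings. Fix a point $p$ off the wires, and let $\nu_b$ be the algebraic number of crossings of the arc $b$ with a generic half-line starting at $p$. Along a closed path, the $\nu_b$ add up to the winding number around $p$. Multiplying $R_{bb}$ by $z^{\nu_b}$ defines a Laurent polynomial $Z(k,z)$, whose coefficients are entire in $k$. The choice $z=e^{i\phi}$ adds $\phi$ to the phase of the cell containing $p$. The phases $\theta_b$ may be arbitrary real numbers.

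It is essential to let $k$ be complex, with $\kappa={\rm Re}\,k>0$. For $|z|=1$ we have $\|QR\|<1$, so $\det(1-uQR)\neq0$ for $0\le u\le1$. Hence $Z$ has no zero on the unit circle and does not wind around the origin along it. It therefore factorizes as

$$
Z(k,z)=c(k)\prod_j(1-\zeta_jz)\prod_j(1-\zeta'_j/z),\qquad |\zeta_j|,|\zeta_j'|<1 . \tag{6}
$$

Each product has at most $d$ factors, with $d$ independent of $k$. For real $k$, the $\zeta_j'$ are the complex conjugates of the $\zeta_j$. We write $|\zeta_j|=e^{-\Lambda_j}$. When there is a single factor, $\Lambda_1/k$ is the effective perimeter of Ref. [6]. For discrete Laplacians on an annulus, Kenyon related the number of such roots to the number of disjoint loops around the hole [12]. What we need is a bound on their sizes.

Let $F_n(p)$ be the least total length of $n$ loops which enclose $p$ and have no wire in common, with $F_0=0$. For $x>0$, define

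$$
W(p,x)=\max_n\,[\,nx-F_n(p)\,]=\sum_j\big(x-L_j(p)\big)_+ , \tag{7}
$$

where $y_+=\max(y,0)$. The maximum is a convex, piecewise linear function of $x$ with integer slopes, and it vanishes for small $x$. The second equality thus defines lengths $0<L_1\le L_2\le\dots$, the first being that of the shortest loop around $p$. We claim that, *for all $x>0$, all fluxes and all $k$ with $\kappa>0$,*

$$
\sum_j(x\kappa-\Lambda_j)_+\le\sum_j\big(x\kappa-\kappa L_j(p)\big)_+=\kappa\,W(p,x), \tag{8}
$$

*and that the same holds for the $\zeta'_j$.* In particular every $\Lambda_j$ is at least $\kappa L_1$, which is an estimate of the Combes-Thomas type [13]. Equation (8) also limits the number of slowly decaying channels.

To prove it, fix $x$ and consider

$$
\Phi(k)=\int_0^{2\pi}\frac{d\phi}{2\pi}\Big[\ln|Z(k,e^{xk+i\phi})|-\ln|Z(k,e^{i\phi})|\Big]. \tag{9}
$$

By Eq. (6) and Jensen's formula, $\Phi$ is the left-hand side of Eq. (8). Therefore $0\le\Phi\le xd\,\kappa$. The first term of Eq. (9) is an average of logarithms of moduli of entire functions, and the second is harmonic for $\kappa>0$. Thus $\Phi$ is subharmonic in this half-plane.

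Next, expand $Z(k,e^{xk+i\phi})$ in principal minors, indexed by the $2^{2B}$ sets ${\cal B}$ of arcs. A minor of $Q$ has modulus at most one. It vanishes unless, at each node, as many arcs of ${\cal B}$ enter as leave. The term associated with such a set has modulus at most

$$
\exp\Big[\kappa\sum_{b\in{\cal B}}(x\nu_b-l_b)\Big].
$$

Removing the pairs of opposite arcs increases the exponent. The remaining arcs split into oriented loops with no wire in common. Since the network is planar, each loop has winding number $0$ or $\pm1$ around $p$. Discarding those whose winding number is not $+1$ increases the exponent again, and the result is at most $\kappa W$ by Eq. (7). Hence $|Z(k,e^{xk+i\phi})|\le2^{2B}e^{\kappa W}$.

We also have $|Z(k,e^{i\phi})|\ge(1-e^{-\kappa l_{\min}})^{2B}$, where $l_{\min}$ is the length of the shortest wire. So $\Phi-\kappa W$ is bounded above for $\kappa\ge1/l_{\min}$. For smaller $\kappa$ it is at most $xd\,\kappa$. The Phragmén-Lindelöf principle [14] states that a subharmonic function in a half-plane is nonpositive if it is bounded above and its upper limit at every finite boundary point is nonpositive. This gives $\Phi\le\kappa W$, which is Eq. (8). Replacing $z$ by $1/z$ proves the statement for the $\zeta_j'$.

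The functions $\psi(y)=e^{-my}$, $1/\sinh y$ and $1/(e^y-1)$ can all be written as $\int_0^\infty(u-y)_+\psi''(u)\,du$, with $\psi''\ge0$. Integrating Eq. (8) over $u=x\kappa$ therefore gives

$$
\sum_j\psi(\Lambda_j)\le\sum_j\psi(\kappa L_j). \tag{10}
$$

For real $k$, Eq. (6) yields $\partial_\phi\ln Z=2\sum_{m\ge1}{\rm Im}\,(e^{im\phi}\sum_j\zeta_j^m)$. By Eq. (10), the amplitude of the $m$-th harmonic is at most $2\sum_je^{-mkL_j}$. In other words, *each harmonic of the response to the flux through one cell is at most that of a family of isolated rings of perimeters $L_1,L_2,\dots$, whatever the other fluxes and $L_\varphi$.*

A root $\zeta=e^{-\Lambda+i\alpha}$ and its conjugate contribute $\sin\alpha/(\cosh\Lambda-\cos\alpha)$ to $J$, and this is at most $1/\sinh\Lambda$ in modulus. For complex $k$, each root contributes at most $1/(e^\Lambda-1)$. Thus

$$
|J(p,k)|\le\sum_j\frac1{\sinh kL_j}\qquad(k>0), \tag{11}
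$$

$$
|J(p,k)|\le K(p,\kappa)\equiv\sum_j\frac{2}{e^{\kappa L_j}-1}\qquad(\kappa>0). \tag{12}
$$

We introduce the purely geometrical quantities

$$
\sigma(p)=\sum_j\frac1{L_j(p)^2},\qquad \Gamma=\int d^2p\;\sigma(p).
$$

Since $\int_0^\infty k\,dk/\sinh kL=\pi^2/4L^2$, Eqs. (4) and (11) give

$$
|\langle M_{ee}\rangle|\le\int d^2p\,|\mu(p)|\le\pi M_0\,\Gamma . \tag{13}
$$

The same quantity controls the whole harmonic content in a uniform field. By the Feynman-Kac formula, $P(t,H)$ is a sum over closed diffusive trajectories with positive weights and phases $\sum_fw_f\theta_f$, where $w_f$ is the winding number around the cell $f$. The flux-dependent part of $\ln Z$ is therefore $-\sum_{w\neq0}c_w(k)e^{iw\cdot\theta}$, with $c_w=c_{-w}\ge0$. Grouping the terms according to the area $A=|\sum_fw_fS_f|$, we obtain

$$
\langle M_{ee}\rangle=\sum_{A>0}M_A\sin(2eHA),\qquad M_A\ge0, \tag{14}
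$$

$$
\sum_AM_A=\frac{4M_0}{\pi}\int_{1/L_\varphi}^\infty k\,dk\sum_wc_w\Big|\sum_fw_fS_f\Big| .
$$

For $p$ in $f$ and $m\ge1$, Eq. (6) at zero field shows that $\sum_{w:\,w_f=m}c_w=\sum_j\zeta_j^m/m$. Hence $\sum_wc_w|w_f|\le K(p,k)$, by Eq. (10). Using the triangle inequality and $\int_0^\infty k\,K(p,k)\,dk=\pi^2\sigma(p)/3$, we find

$$
\sum_AM_A\le\frac{4\pi}{3}M_0\,\Gamma . \tag{15}
$$

This is an equality for any collection of disjoint rings when $L_\varphi=\infty$.

It remains to bound $\Gamma$. The difficulty is that a small cell may be surrounded by many loops, and that the same wire may serve many cells. We shall give each cell a contour of its own.

For a set $V$ of cells, let $\partial V$ consist of the wires which have $V$ on exactly one side, oriented with $V$ on their left. Let $|\partial V|$ be their total length. Checking wire by wire, one obtains the usual submodularity of cuts,

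$$
|\partial(V\cup V')|+|\partial(V\cap V')|\le|\partial V|+|\partial V'| .
$$

For each cell $f$, choose a set $U_f$ of least perimeter among those containing $f$, and call this perimeter $g_f>0$. If $f\in V$, then $V\cap U_f$ contains $f$ and has perimeter at least $g_f$. It follows that

$$
g_f\le|\partial V|\quad\text{and}\quad|\partial(V\cup U_f)|\le|\partial V|\qquad(f\in V). \tag{16}
$$

Fix $p$ and $x$, and take $n$ loops which realize $W(p,x)=nx-F_n$. Let $h(f)$ be the number of these loops which enclose $f$, with $h=0$ in the exterior. The function $h$ changes only across the wires of the loops. It changes by at most one, because no wire is shared. The sets $V_i=\{f:h(f)\ge i\}$, $1\le i\le n$, all contain the cell of $p$ and satisfy $\sum_i|\partial V_i|\le F_n$. Hence

$$
W(p,x)\le\sum_{i:\,|\partial V_i|<x}\big(x-|\partial V_i|\big). \tag{17}
$$

Let $\tilde V_i$ be the union of $V_i$ and of all the $U_f$ with $h(f)=i$. Applying Eq. (16) repeatedly gives $|\partial\tilde V_i|\le|\partial V_i|$.

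Moreover, every arc of $\partial\tilde V_i$ belongs to some $\partial U_f$ with $h(f)=i$. Indeed, let $f'\in\tilde V_i$ be the cell on its left. The region on its right lies outside $\tilde V_i$, so it has $h<i$, and therefore $h(f')\le i$. If $h(f')=i$, then $f'\in U_{f'}$. If $h(f')<i$, then $f'$ belongs to one of the added sets $U_f$. In both cases the region on the right lies outside that set, as required.

Let $2\pi\xi_p$ be the derivative, with respect to arc length $s$, of the polar angle seen from $p$. Since $\tilde V_i$ contains the cell of $p$, we have $\oint_{\partial\tilde V_i}\xi_p\,ds=1$. Thus

$$
x-|\partial V_i|\le\oint_{\partial\tilde V_i}(x\xi_p-1)\,ds\le\sum_{f:\,h(f)=i}\ \oint_{\partial U_f}(x\xi_p-1)_+\,ds .
$$

Each cell occurs for at most one value of $i$. For the values kept in Eq. (17), $g_f\le|\partial V_i|<x$. We conclude that

$$
W(p,x)\le\sum_{f:\,g_f<x}\ \oint_{\partial U_f}(x\xi_p-1)_+\,ds . \tag{18}
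$$

The contours no longer depend on $p$, so we can integrate over it. If $p$ lies at distance $r$ from an element of wire, at an angle $\chi$ from its tangent, then $\xi_p=\sin\chi/2\pi r$. Hence

$$
\int d^2p\,(x\xi_p-1)_+=\int_0^\pi d\chi\,\frac12\Big(\frac{x\sin\chi}{2\pi}\Big)^2=\frac{x^2}{16\pi}.
$$

Finally, $L^{-2}=6\int_0^\infty(x-L)_+\,x^{-4}dx$, so that

$$
\Gamma=6\int_0^\infty\frac{dx}{x^4}\int d^2p\,W(p,x)\le\frac{3}{8\pi}\sum_fg_f\int_{g_f}^\infty\frac{dx}{x^2}=\frac{3N_c}{8\pi}. \tag{19}
$$

Combining this with Eqs. (13) and (15), we obtain our central result: *for every planar network, every field and every $L_\varphi$,*

$$
|\langle M_{ee}\rangle|\le\tfrac38M_0N_c<1.83\,M_\circ N_c,\qquad\quad\sum_AM_A\le\tfrac12M_0N_c . \tag{20}
$$

A set of $N_c$ identical isolated circles reaches $M_\circ N_c$ and $M_0N_c/3$. The two inequalities are therefore optimal within factors $1.83$ and $3/2$.

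As a first example, suppose that every cell shares a wire with the exterior. This covers a ring with any tree-like arms, a chain of rings, and a ladder. Every loop around a given cell must use that wire, so only $L_1$ exists. The classical isoperimetric inequality gives $L_1^2\ge4\pi S_f$, and hence $\Gamma\le N_c/4\pi$. Equation (15) becomes

$$
\sum_AM_A\le\tfrac13M_0N_c . \tag{21}
$$

This is exactly the value for $N_c$ isolated circles, so the constant is the best possible for this class.

For a square array of spacing $a$, each set $V_i$ above contains all the cells within $n-i$ steps of $p$. It meets at least $2(n-i)+1$ rows and as many columns, so its perimeter is at least $4[2(n-i)+1]a$. Summing over $i$ gives $F_n\ge4n^2a$, and therefore

$$
\Gamma\le N_c\sum_{j\ge1}\frac1{(8j-4)^2}\simeq0.97\,\frac{N_c}{4\pi}.
$$

Equation (21) thus holds here too. The value computed in Ref. [5] is much smaller than this bound, which ignores the reflections at the nodes. In a large honeycomb lattice, the concentric loops of lengths $(12j-6)a$ give $4\pi\Gamma/N_c\ge\sqrt3\,\pi^3/48\simeq1.12$, up to boundary corrections. The factor $3/2$ can therefore not be reduced to one by improving Eq. (19) alone.

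We now consider an infinite network $G$, with finitely many wires in each bounded region. We assume that its geometry is random, translation invariant and ergodic, with a finite mean number $n_c$ of cells per unit area. This includes any periodic lattice, placed with a random origin, as well as Voronoi networks and diluted lattices, even at the percolation threshold. An overbar denotes the average over geometries. A sample $G_\Omega$ is obtained by cutting $G$ along the sides of a square $\Omega$. Its cells are cells of $G$, so their mean number is at most $n_c|\Omega|$.

Adding wires can only increase $W(p,x)$, and hence $K$ and $\sigma$. From now on these symbols denote their limits for the infinite network, which dominate their values in every sample. Let $\sigma_r(p)$ be computed using only the wires within a distance $r$ of $p$. Applying Eq. (19) to a square of side $y+2r$ gives $y^2\,\overline{\sigma_r}\le3n_c(y+2r)^2/8\pi$. Letting first $y$ and then $r$ tend to infinity, we obtain

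$$
\overline\sigma\le\frac{3n_c}{8\pi}. \tag{22}
$$

In particular, $K(p,\kappa)$ is almost surely finite.

Take two samples which both contain the disc of radius $r$ around $p$, and let $\delta J$ be the difference of their functions $J(p,k)$. At large $\kappa$, the series $\ln Z=-\sum_n{\rm Tr}(QR)^n/n$ converges absolutely as a sum over closed paths. Only the paths which wind around $p$ contribute to $J$. Those which stay in the disc cancel in $\delta J$, and the others have length at least $2r$. Thus $e^{2rk}\delta J$ is bounded at large $\kappa$, uniformly in ${\rm Im}\,k$.

By Eq. (12), this analytic function is then bounded in every half-plane $\kappa\ge\kappa_0>0$. On the boundary line its modulus is at most $2K(p,\kappa_0)e^{2r\kappa_0}$, and the Phragmén-Lindelöf principle extends this bound to the half-plane. For real $k$, the choice $\kappa_0=k/2$ gives

$$
|\delta J|\le2K(p,k/2)\,e^{-kr}. \tag{23}
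$$

Consequently the local magnetization $\mu_\Omega(p)$ has a limit $\mu_\infty(p)$ as $\Omega$ grows. At a distance $r$ from the edge of the sample,

$$
\overline{|\mu_\Omega-\mu_\infty|}\le\frac{8M_0}{\pi}\int_0^\infty k\,dk\;\overline{K(p,k/2)}\;e^{-kr}. \tag{24}
$$

At $r=0$ the right-hand side equals $32\pi M_0\overline\sigma/3$, which is finite by Eq. (22). It therefore tends to zero as $r\to\infty$, by dominated convergence, and it depends neither on $H$ nor on $L_\varphi$. The edge contribution is thus $o(|\Omega|)$. The ergodic theorem applied to $\mu_\infty$ shows that, in the mean,

$$
\frac{\langle M_{ee}\rangle_\Omega}{|\Omega|}\longrightarrow\overline{\mu_\infty}(H),\qquad|\overline{\mu_\infty}(H)|\le\tfrac38M_0\,n_c . \tag{25}
$$

The averaged densities of the finite samples are continuous in $H$, by Eq. (12) and dominated convergence, and they converge uniformly. Hence $\overline{\mu_\infty}(H)$ is continuous, including at $L_\varphi=\infty$.

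This limit does not vanish identically when $n_c>0$. By Eqs. (2) and (14), $\int_0^H\langle M_{ee}\rangle\,dH'$ is a sum of nonnegative terms, in which each closed trajectory carries the factor $1-\cos2eHA$. For each cell away from the edge, keep only the trajectories which remain near its outer boundary and go once around it. Their weight is positive and does not depend on the size of the sample, and different cells give different trajectories. Hence $\int_0^H\overline{\mu_\infty}\,dH'>0$ for almost every $H$. The finite and continuous response found for the square lattice in Ref. [5] is therefore a property of all these networks.

The proofs extend without change to wires of unequal cross-sections $s_b$. The factor $2/q$ in $Q$ then becomes $2\sqrt{s_bs_{b'}}/\sum s$, with the sum taken at the node. The matrix remains orthogonal, and Eq. (3) follows from the trace formula of Ref. [15]. Moreover, since the trajectories have positive weights, the second inequality of Eq. (20) survives the insertion of any factor between $0$ and $1$ in the time integral of Eq. (2). This covers thermal smearing, as well as the usual Cooper-channel factor $1/(1+\lambda_0\ln\epsilon_Ft)$ for repulsive interactions and $t>1/\epsilon_F$ [7,16].

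We have not determined the best constant in Eq. (1), which lies between $2\cdot1.0149/\pi^2\simeq0.206$ and $3/8$. Crossing wires and the typical magnetization are also outside our argument. For experiments on the average response, the conclusion is that no planar pattern of diffusive wires can give twice the maximal signal of the same number of isolated, fully coherent circular rings.

---

[1] L. P. Lévy, G. Dolan, J. Dunsmuir and H. Bouchiat, Phys. Rev. Lett. **64**, 2074 (1990).

[2] V. Chandrasekhar *et al.*, Phys. Rev. Lett. **67**, 3578 (1991); D. Mailly, C. Chapelier and A. Benoit, Phys. Rev. Lett. **70**, 2020 (1993).

[3] W. Rabaud *et al.*, Phys. Rev. Lett. **86**, 3124 (2001).

[4] V. Ambegaokar and U. Eckern, Phys. Rev. Lett. **65**, 381 (1990).

[5] M. Pascaud and G. Montambaux, Europhys. Lett. **37**, 347 (1997); cond-mat/9605015.

[6] C. Texier and G. Montambaux, J. Phys. A **38**, 3455 (2005); C. Texier, P. Delplace and G. Montambaux, Phys. Rev. B **80**, 205413 (2009).

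[7] M. Pascaud and G. Montambaux, Phys. Rev. Lett. **82**, 4512 (1999); cond-mat/9904112.

[8] E. Akkermans, A. Comtet, J. Desbois, G. Montambaux and C. Texier, Ann. Phys. (N.Y.) **284**, 10 (2000); cond-mat/9911183, Eqs. (7)–(11).

[9] G. Vignale, Phys. Rev. B **51**, 2612 (1995).

[10] B. Colbois and A. Savo, Ann. Global Anal. Geom. **60**, 1 (2021).

[11] T. Kottos and U. Smilansky, Phys. Rev. Lett. **79**, 4794 (1997).

[12] R. Kenyon, Ann. Probab. **39**, 1983 (2011).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Chap. 2.

[15] V. Kostrykin, J. Potthoff and R. Schrader, *Heat kernels on metric graphs and a trace formula*, math-ph/0701009.

[16] U. Eckern, Z. Phys. B **82**, 393 (1991).
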